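\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak s}
\newcommand{\ra}{\mathfrak r}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{A Banach--Stone theorem for groupoid algebras without isometries or diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard theorems which recover an \'etale groupoid from a convolution algebra require an isomorphism that preserves the norm or the diagonal subalgebra. We show that, for minimal effective groupoids, neither is needed away from Hilbert space. If $p\neq2$, every algebra isomorphism between their reduced $L^p$-operator algebras is, on a full corner, conjugate to a weighted composition operator, and so the groupoids are equivalent. It follows that $\Oo_2^p\otimes_p\Oo_2^p$ and $\Oo_2^p$ are not isomorphic even as abstract algebras, that simple $L^p$ Cuntz--Krieger algebras remember flow equivalence, and that the $L^p$ crossed product of a Cantor minimal system determines it up to flip conjugacy. The uncompleted algebra $C_c(\G)$ also determines $\G$ up to equivalence.
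\end{abstract}

\maketitle

\subsubsection*{Keywords:} \'Etale groupoid; Banach--Stone; $L^p$-operator algebra; Cuntz algebra; Rigidity.

\section*{Introduction}

Let $\G$ be an \'etale groupoid. How much of $\G$ is remembered by the algebraic structure of its convolution algebras? If $\G$ is just a space then everything is, by the theorem of Gelfand and Kolmogorov. For C*-algebras of general groupoids very little is: the Cuntz algebra $\Oo_2$ is isomorphic both to $\Oo_2\otimes\Oo_2$ and to its Cuntz splice \cite{R1,R2}, although the three groupoids involved are inequivalent.

Recovery theorems therefore ask isomorphisms to preserve something more. One option is the diagonal subalgebra, as in the work of Renault \cite{Ren} and Steinberg \cite{St}. The other, going back to Wendel \cite{We}, is a norm of $L^1$ or $L^p$ type. Our starting point is Cordeiro's theorem \cite{Co} on the $(I,\ra)$-norm, which assumes both and concludes that the isomorphism is a weighted composition operator. The result closest to ours is due to Choi, Gardella and Thiel \cite{CGT}: for $p\neq2$, the reduced $L^p$-operator algebra $F^p_\lambda(\G)$, up to \emph{isometric} isomorphism, determines an effective groupoid with compact unit space. For further isometric theorems see Hetland and Ortega \cite{HO}, Gardella, Palmstr\o m and Thiel \cite{GPT}, and Gardella and Roland \cite{GR}.

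The method of \cite{CGT} recognizes the diagonal as the span of the hermitian elements, and this notion does not survive an equivalent renorming. Thus \cite{CGT} excludes an isometric isomorphism $\Oo^p_2\otimes_p\Oo^p_2\cong\Oo^p_2$ for Phillips' $L^p$ Cuntz algebra \cite{Ph1}, but to our knowledge the question for arbitrary isomorphisms has remained open. The same holds for the question of what the $L^p$ crossed products of \cite{Ph2} remember about the dynamics.

Our goal is to remove both hypotheses. Suppose that $\G$ and $\Hh$ are minimal and effective, that $p\in[1,\infty]\setminus\{2\}$, and that $\Phi\colon F^p_\lambda(\G)\to F^p_\lambda(\Hh)$ is any isomorphism of algebras. We prove that $\G$ and $\Hh$ are equivalent (Theorem \ref{main}). Moreover, for functions $k$ supported over a suitable nonempty open set of units,
\[\Phi(k)=u\,\big(c\cdot(k\circ\phi)\big)\,v,\]
where $\phi$ is a groupoid isomorphism, $c$ is a circle-valued cocycle, and $u,v\in F^p_\lambda(\Hh)$ satisfy $vu=1$ locally (Theorem \ref{basic}). The case $p=\infty$ is that of the $(I,\ra)$-norm. Equivalence cannot be improved to isomorphism, and minimality cannot be dropped.

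The proof rests on two facts about $\ell^p$ which fail for $p=2$. The first is that spectral measures on $\ell^p$ are atomic, so $\Phi$ attaches points of $\G$ to each orbit of $\Hh$. The second is that a contraction whose diagonal entries are close to $1$ is close to its diagonal \emph{in operator norm}. To produce such contractions from a map which is far from isometric, we compress it between vectors at which it nearly attains its norm. Baire's theorem then shows that generic orbits correspond to generic orbits, and that the operator intertwining them is locally close to a weighted permutation. Reading a map off the large matrix entries of an intertwiner is an idea from the rigidity theory of Roe algebras \cite{SW}.

Section \ref{s1} proves the recovery theorem and shows that it is sharp. Section \ref{s2} obtains the formula for $\Phi$. Section \ref{s3} contains the applications, and a version for $C_c(\G)$ with no norm at all.

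\section{Recovering the groupoid}\label{s1}

All groupoids are second countable, locally compact, Hausdorff and \'etale, and all algebras are complex. The unit spaces of $\G$ and $\Hh$ are denoted by $X$ and $Y$. Unless stated otherwise, $1\leq p<\infty$ and $p\neq2$. The conjugate exponent is $p'$, and the pairing of $\ell^p$ with $\ell^{p'}$ is bilinear.

\subsection{Groupoid algebras}

We write $\G_x=\so^{-1}(x)$, $\G^x=\ra^{-1}(x)$ and $\G|_O=\so^{-1}(O)\cap\ra^{-1}(O)$. The groupoid is \emph{minimal} if every orbit $[x]$ is dense. It is then equivalent to $\G|_O$ for every nonempty open $O\subseteq X$.

A unit is \emph{free} if its isotropy group is trivial, and $\G$ is \emph{effective} if the free units are dense, or equivalently comeagre. An open bisection $S$ induces a homeomorphism $\sigma_S\colon\so(S)\to\ra(S)$, and an effective groupoid is canonically isomorphic to the groupoid of germs of these maps \cite[Section 3]{Ren}. Since $\G$ is covered by countably many open bisections, the saturation of a meagre set of units is meagre.

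For $k\in C_c(\G)$, let $\lambda_x(k)$ be the operator on $\ell^p(\G_x)$ with matrix $(k(\gamma'\gamma^{-1}))_{\gamma',\gamma}$. Then $F^p_\lambda(\G)$ is the completion of the convolution algebra $C_c(\G)$ in the norm $\|k\|=\sup_x\|\lambda_x(k)\|$; see \cite{GL,CGT}. This norm dominates the supremum norm, with equality for functions supported in a bisection. So elements of $F^p_\lambda(\G)$ are functions in $C_0(\G)$, and $C_0(X)\subseteq F^p_\lambda(\G)$.

For $p=\infty$ the same definition gives the $(I,\ra)$-norm $\sup_x\sum_{\gamma\in\G^x}|k(\gamma)|$. The transposition $k^t(\gamma)=k(\gamma^{-1})$ is an isometric anti-isomorphism from $F^\infty_\lambda(\G)$ onto $F^1_\lambda(\G)$, so the case $p=\infty$ of our theorems follows from the case $p=1$.

If $x$ is free we identify $\G_x$ with $[x]$, and write $(a',a)$ for the unique arrow from $a\in[x]$ to $a'\in[x]$. Thus $\lambda_x(k)$ has matrix entries $k(a',a)$. Let $\mathbb C[x]$ denote the finitely supported functions on $[x]$.

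\begin{lemma}\label{prelim}
Let $\G$ be minimal, let $x$ be free, and put $A=F^p_\lambda(\G)$.
\begin{enumerate}[label=(\alph*)]
\item $\lambda_x$ is isometric on $A$.
\item For $\xi\in\mathbb C[x]$ there is $\alpha\in C_c(\G)$ with $\alpha(\cdot,x)=\xi$, $\|\alpha\|\leq\|\xi\|_p$ and $\|\alpha^t\|\leq\|\xi\|_{p'}$.
\item $\ell^p[x]$ is an algebraically simple $A$-module.
\item If a vector $\xi$ of a $C_c(\G)$-module satisfies $f\xi=f(x)\xi$ for all $f\in C_c(X)$, then $k\delta_x\mapsto k\xi$ is a well-defined module map on $\mathbb C[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $k\in C_c(\G)$, the function $a\mapsto\|\lambda_a(k)\|$ is constant on orbits. It is lower semicontinuous, because finite submatrices of $\lambda_a(k)$ vary continuously along bisections. Its sublevel sets are closed and invariant, so it is constant.

(b) For $a\in\supp\xi$ choose $k_a$, supported in a bisection, with $k_a(a,x)=1=\|k_a\|$ and with the sets $\ra(\supp k_a)$ pairwise disjoint. Put $\alpha=\sum_a\xi(a)k_a$. Then $\|\alpha\zeta\|^p=\sum_a|\xi(a)|^p\|k_a\zeta\|^p$ for all $\zeta\in\ell^p[x]$, and the bound for $\alpha^t$ is H\"older's inequality.

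(c) A nonzero submodule contains a vector $\zeta$ with $\zeta(x)=1$. Multiplying by an element of $C_c(X)$, we may assume that $\|\zeta-\delta_x\|\leq1/2$. For $\xi$ and $\alpha$ as in (b) we have $\|\alpha\zeta-\xi\|\leq\|\xi\|/2$ and $\|\alpha\|\leq\|\xi\|$. Successive approximation gives $A\zeta=\ell^p[x]$.

(d) Suppose that $k$ vanishes on $\G_x$, and let $f(a)=(\sum_{\gamma\in\G_a}|k(\gamma)|)^{1/2}$. The function $k'=k/(f\circ\so)$, extended by zero, is continuous because $|k'|\leq|k|^{1/2}$. Since $k=k'f$ and $f(x)=0$, we get $k\xi=0$.
\end{proof}

By (a) and (c), these algebras are semisimple when the groupoid is minimal and effective. Johnson's theorem \cite{Jo} then shows that every algebra isomorphism between two of them is bounded.

\subsection{Two properties of $\ell^p$}

Let $I$ be a countable set. As $\ell^p(I)$ is weakly sequentially complete, a bounded homomorphism $\pi\colon C_0(X)\to\mathcal B(\ell^p(I))$ extends to a homomorphism on the bounded Borel functions, with the same norm, whose matrix coefficients are given by measures on $X$ \cite[Chapter XVII]{DS}. The next lemma is of a classical type (compare \cite{Fi}).

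\begin{lemma}\label{atomic}
There is a countable set $N\subseteq X$ with $\pi(1_{X\setminus N})=0$.
\end{lemma}

\begin{proof}
Let $\mu_{ij}(E)=\langle\pi(1_E)\delta_i,\delta_j\rangle$, and let $\nu$ be a finite measure obtained by summing the $|\mu_{ij}|$ with positive weights. Then $\nu(E)=0$ implies $\pi(1_E)=0$, so it suffices to show that each $\mu=\mu_{ij}$ is purely atomic.

Suppose not, and let $E$ be the set where $d\mu/d\nu\neq0$, with the atoms removed. Take independent symmetric signs $r_n\colon E\to\{\pm1\}$ for the normalization of $|\mu|$ on $E$, and extend them by zero. Then $r_n\to0$ weak* in $L^\infty(\nu)$, so $\pi(r_n)\to0$ in the weak operator topology.

Let $r$ be a sum of $m$ distinct functions $r_n$. By Khintchine's inequality there are $\kappa>0$, independent of $r$, and a Borel function $h$ with $|h|\leq1$, such that
\[\kappa\sqrt m\leq\int|r|\,d|\mu|=\langle\pi(hr)\delta_i,\delta_j\rangle\leq\|\pi\|\min\big(\|\pi(r)\delta_i\|_p,\ \|\pi(r)^t\delta_j\|_{p'}\big).\]
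For $p=1$ the case $m=1$ contradicts the Schur property. Otherwise let $q=\max(p,p')>2$. Every weakly null sequence in $\ell^q$ has a subsequence whose $m$-th partial sums have norm $O(m^{1/q})$, and this is again a contradiction.
\end{proof}

The second property is a quantitative form of the fact that hermitian operators on $\ell^p$ are diagonal. It is related to the estimates for the numerical index in \cite{MMP}.

\begin{lemma}\label{offdiag}
There is a constant $C_p$ with the following property. If $T$ is a contraction on $\ell^p(I)$ with diagonal part $D$, and $\re T(i,i)\geq1-\eps$ for all $i$, then $\|T-D\|\leq C_p\eps$.
\end{lemma}

\begin{proof}
Put $Jz=\bar z|z|^{p-2}$ and $J0=0$, and apply $J$ to vectors coordinatewise. Then $|\langle w,Jv\rangle|\leq\|w\|\|v\|^{p-1}$, so $S=T-D$ satisfies
\begin{equation}\label{num}
\re\langle Sv,Jv\rangle\leq\|v\|^p-(1-\eps)\|v\|^p=\eps\|v\|^p.
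\end{equation}
Let $z$ and $z'$ be random variables with values in $\{2,-1\}$, equal to $2$ with probabilities $1/(1+2^{p-1})$ and $1/3$ respectively. Then $\mathbb EJz=0=\mathbb Ez'$. Since $p\neq2$, the real numbers $\mathbb Ez$ and $\mathbb EJz'$ are nonzero.

Let $\xi$ and $\zeta$ be finitely supported unit vectors. Form a random vector $v$ with independent coordinates, where $v(i)$ is distributed as $z\xi(i)$ or as $z'\zeta(i)$, each with probability $1/2$. Then
\[\|v\|^p\leq2^{p+1},\qquad\mathbb Ev=\tfrac12(\mathbb Ez)\xi,\qquad\mathbb EJv=\tfrac12(\mathbb EJz')J\zeta.\]
As $S$ has zero diagonal, independence gives $\mathbb E\langle Sv,Jv\rangle=\langle S\,\mathbb Ev,\mathbb EJv\rangle$. By \eqref{num},
\[(\mathbb Ez)(\mathbb EJz')\re\langle S\xi,J\zeta\rangle\leq2^{p+3}\eps.\]
The vectors $J\zeta$ are norming, and $\xi$ may be multiplied by any phase. So $C_p=2^{p+3}/|\mathbb Ez\,\mathbb EJz'|$ works.
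\end{proof}

\subsection{Generic orbits}

From now on $\G$ and $\Hh$ are minimal and effective, $A=F^p_\lambda(\G)$, $B=F^p_\lambda(\Hh)$, and $\Phi\colon A\to B$ is an algebra isomorphism. For a bounded linear map $\Theta\colon C_0(X)\to B$ and $b\in Y$, let $\mu^\Theta_b$ be the measure on $X$ given by $f\mapsto\Theta(f)(b)$. It depends weak* continuously on $b$.

Lemma \ref{atomic} alone would allow $\Phi$ to match free orbits with orbits that have isotropy. We first exclude this.

\begin{proposition}\label{generic}
Given comeagre sets $X_0\subseteq X$ and $Y_0\subseteq Y$, there are free points $x\in X_0$ and $y\in Y_0$, and a bounded invertible operator $U\colon\ell^p[x]\to\ell^p[y]$, such that $\lambda_y(\Phi(k))=U\lambda_x(k)U^{-1}$ for all $k\in A$.
\end{proposition}

\begin{proof}
We may assume that $X_0$ and $Y_0$ consist of free points. Let $\pi_y$ be the Borel extension of $\lambda_y\circ\Phi|_{C_0(X)}$. It is enough to find $x\in X_0$ and $y\in Y_0$ with $\pi_y(1_{\{x\}})\neq0$. Indeed, if $\xi\neq0$ lies in the range of this idempotent, Lemma \ref{prelim}(d) defines a module map $U(k\delta_x)=\Phi(k)\xi$. It is bounded by Lemma \ref{prelim}(b), and its extension to $\ell^p[x]$ is bijective by Lemma \ref{prelim}(c).

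Suppose that there is no such pair. Cover $X\setminus X_0$ by an increasing sequence of closed nowhere dense sets $D_n$. By Lemma \ref{atomic}, $\pi_y$ is concentrated on $\bigcup_nD_n$ for every $y\in Y_0$.

Let $M=\|\Phi|_{C_0(X)}\|$, fix a free point $y_1\in Y$, and let $\eps>0$. By Lemma \ref{prelim}(a) and (b), there are contractions $f_0\in C_0(X)$ and $\beta,\beta'\in B$ such that the contractive map
\[\Theta\colon C_0(X)\to B,\qquad\Theta(f)=M^{-1}\beta\Phi(f)\beta',\]
satisfies $\re\Theta(f_0)>1-\eps$ at $y_1$, and hence on an open neighbourhood $V_1$ of $y_1$. The measure $\mu^\Theta_y$ is a matrix coefficient of $\pi_y$, so the closed sets $\{y:|\mu^\Theta_y|(X\setminus D_n)\leq\eps\}$ cover $Y_0$. By Baire's theorem there are a nonempty open set $V\subseteq V_1$ and $D=D_n$ such that $|\mu^\Theta_y|(X\setminus D)\leq\eps$ for all $y\in V$.

Let $h\colon X\to[0,1]$ be continuous and vanish on $D$. Then $|\Theta(hf_0)|\leq\eps$ on $V$. Lemma \ref{offdiag} applies to the compressions of $\Theta(f_0)$ and $\Theta((1-h)f_0)$ to $\ell^p(V\cap[y_1])$, with $\eps$ and $2\eps$ respectively. Fix $g\in C_c(V)$ of norm one. Subtracting the two estimates, and using Lemma \ref{prelim}(a), we obtain
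\[\|g\Theta(hf_0)g\|\leq(3C_p+1)\eps.\]
With $k=M^{-1}\Phi^{-1}(g\beta)$ and $k'=\Phi^{-1}(\beta'g)$, it follows that
\[\|k\,hf_0\,k'\|\leq(3C_p+1)\eps\|\Phi^{-1}\|.\]

Now choose a free point $x$ whose orbit misses $D$, and let $h$ tend to $1$ pointwise off $D$. Then $\lambda_x(hf_0)\to\lambda_x(f_0)$ strongly. As $\lambda_x$ is isometric, $\|kf_0k'\|$ satisfies the same bound. Applying $\Phi$,
\[1-\eps\leq\|g\Theta(f_0)g\|\leq(3C_p+1)\eps\|\Phi\|\|\Phi^{-1}\|,\]
which is false for small $\eps$.
\end{proof}

We now specify the comeagre sets to be used. Let $X^+=X\cup\{\infty\}$ be the one-point compactification, and put $\delta_\infty=0$. For $\Theta$ as above and $0<\eps<1/2$, let
\[E(\Theta,\eps)=\{b\in Y:\|\mu_b^\Theta-\delta_a\|\leq\eps\text{ for some }a\in X^+\}.\]
The point $a$ is unique, and the set of such pairs $(b,a)$ is closed in $Y\times X^+$. Hence $E(\Theta,\eps)$ is closed, and $b\mapsto a$ is continuous on it.

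Fix countable dense sets $A_0\subseteq A$ and $B_0\subseteq B$. For $\alpha,\alpha'\in A_0$ and $\beta,\beta'\in B_0$ consider the maps
\begin{equation}\label{theta}
\Theta(k)=\beta\,\Phi(\alpha k\alpha')\,\beta',\qquad\Theta'(l)=\alpha'\,\Phi^{-1}(\beta'l\beta)\,\alpha.
\end{equation}
Let $Y_0$ be the complement of the union of the boundaries of all the sets $E(\Theta,\eps)$, with $\Theta$ as in \eqref{theta} and $\eps$ rational. Define $X_0$ in the same way from the maps $\Theta'$. Both sets are comeagre.

We fix $x$, $y$ and $U$ as in Proposition \ref{generic}, and regard $A$ and $B$ as algebras of operators on $\ell^p[x]$ and $\ell^p[y]$. The spaces
\[\M=UA=BU,\qquad\M'=AU^{-1}=U^{-1}B\]
are norm-closed bimodules, with $\M\M'\subseteq B$ and $\M'\M\subseteq A$.

\subsection{Charts}

\begin{definition}
An \emph{$\eps$-chart} is a triple $(T,T',\phi)$, where $T\in\M$ and $T'\in\M'$ are contractions, $\phi\colon V\to O$ is a homeomorphism between nonempty open subsets of $Y$ and $X$ with $\phi(V\cap[y])=O\cap[x]$, and the \emph{weights}
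\[t(b)=T(b,\phi b),\qquad t'(b)=T'(\phi b,b)\qquad(b\in V\cap[y])\]
satisfy $|tt'-1|\leq\eps$.
\end{definition}

For a bounded function $w$ on $V\cap[y]$, define operators by $W_w\delta_{\phi b}=w(b)\delta_b$ and $W'_w\delta_b=w(b)\delta_{\phi b}$, both vanishing on the remaining basis vectors. In an $\eps$-chart we have $1-\eps\leq|t|,|t'|\leq1$. After a permutation of the basis and a multiplication by phases, Lemma \ref{offdiag} therefore gives
\begin{equation}\label{chart}
\|1_VT1_O-W_t\|\leq C_p\eps,\qquad\|1_OT'1_V-W'_{t'}\|\leq C_p\eps.
\end{equation}

\begin{proposition}\label{exist}
For every $\eps>0$ there is an $\eps$-chart with $\phi(y)=x$.
\end{proposition}

\begin{proof}
We may assume that $\eps<1/2$ is rational. There are finitely supported $\xi$ and $\eta$ with $\|U\|\|\xi\|_p\|\eta\|_{p'}<1$ and with $\langle U\xi,\eta\rangle$ as close to $1$ as we wish, and likewise for $U^{-1}$. By Lemma \ref{prelim}(b) and density, we find $\alpha,\alpha'\in A_0$ and $\beta,\beta'\in B_0$ such that $T=\beta U\alpha$ and $T'=\alpha'U^{-1}\beta'$ are contractions and $|T(y,x)T'(x,y)-1|\leq\eps/2$.

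The maps in \eqref{theta} are then the contractions $\Theta(k)=TkT'$ and $\Theta'(l)=T'lT$. Put $m(a,b)=T(b,a)T'(a,b)$. For $b\in[y]$ and $a\in[x]$,
\begin{equation}\label{meas}
\mu_b^\Theta=\sum_{a'\in[x]}m(a',b)\delta_{a'},\qquad\mu_a^{\Theta'}=\sum_{b'\in[y]}m(a,b')\delta_{b'}.
\end{equation}
These measures have norm at most $1$, so $\|\mu^\Theta_y-\delta_x\|\leq\eps$ and $\|\mu^{\Theta'}_x-\delta_y\|\leq\eps$. Since $y\in Y_0$ and $x\in X_0$, they are \emph{interior} points of $E(\Theta,\eps)$ and $E(\Theta',\eps)$. Thus there are open sets $V_0\ni y$ and $O_0\ni x$, and continuous maps $\phi\colon V_0\to X$ and $\psi\colon O_0\to Y$, such that $\phi(y)=x$, $\psi(x)=y$, and
\[\|\mu_b^\Theta-\delta_{\phi b}\|\leq\eps\quad(b\in V_0),\qquad\|\mu_a^{\Theta'}-\delta_{\psi a}\|\leq\eps\quad(a\in O_0).\]

If $b\in V_0\cap[y]$, then \eqref{meas} shows that $\phi b\in[x]$ and $|m(\phi b,b)-1|\leq\eps$. If moreover $\phi b\in O_0$, then $\mu^{\Theta'}_{\phi b}$ has an atom of modulus greater than $\eps$ at $b$, so $\psi\phi b=b$. The same holds with the roles exchanged. Since the orbits are dense, $\phi$ and $\psi$ are mutually inverse between $V=\phi^{-1}(O_0)$ and $O=\psi^{-1}(V_0)$.
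\end{proof}

The following lemma passes from units to arrows. It holds for any free points $x$ and $y$.

\begin{lemma}\label{germs}
Let $\phi\colon V\to O$ be a homeomorphism between open subsets of $Y$ and $X$, with $\phi(V\cap[y])=O\cap[x]$. Suppose that for every $k\in C_c(\G|_O)$ supported in an open bisection, with $0\leq k\leq1$, there are $l\in C_0(\Hh)$ and $\kappa_1>\kappa_0\geq0$ such that, for $b,b'\in V\cap[y]$,
\[k(\phi b',\phi b)=1\ \Rightarrow\ |l(b',b)|\geq\kappa_1,\qquad k(\phi b',\phi b)=0\ \Rightarrow\ |l(b',b)|\leq\kappa_0.\]
Suppose that the same holds for $\phi^{-1}$. Then $\phi$ extends to an isomorphism of topological groupoids $\Hh|_V\to\G|_O$.
\end{lemma}

\begin{proof}
Let $\gamma\in\G|_O$, and let $S\subseteq\G|_O$ be an open bisection containing $\gamma$. Choose $k\in C_c(S)$ with $0\leq k\leq1$ and $k=1$ near $\gamma$, and take $l$ as in the statement. Put $\sigma=\phi^{-1}\sigma_S\phi$ and $b_0=\phi^{-1}(\so(\gamma))$.

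Let $b_n\in[y]$ converge to $b_0$. For large $n$ the arrows $(\sigma b_n,b_n)$ lie in the compact set $\{|l|\geq\kappa_1\}$, so they have a cluster point $\eta$ there. It has source $b_0$ and range $\sigma b_0$. Choose an open bisection $S'\subseteq\Hh|_V$ which contains $\eta$ and on which $|l|>\kappa_0$. If $(b',b)\in S'$ and $b\in[y]$, then $k(\phi b',\phi b)\neq0$, so $b'=\sigma b$. By density, $\sigma_{S'}=\sigma$ near $b_0$.

Thus conjugation by $\phi$ takes the germs of $\G|_O$ to germs of $\Hh|_V$, and it is onto by symmetry. Both groupoids are effective, so they coincide with their groupoids of germs.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\G$ and $\Hh$ be minimal and effective, and let $p\in[1,\infty]\setminus\{2\}$. If $F^p_\lambda(\G)$ and $F^p_\lambda(\Hh)$ are isomorphic as algebras, then $\G|_O\cong\Hh|_V$ for some nonempty open sets $O$ and $V$. In particular, $\G$ and $\Hh$ are equivalent.
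\end{theorem}

\begin{proof}
We may assume that $p<\infty$. Put $\eps_0=1/(8C_p+16)$, and take an $\eps_0$-chart $(T,T',\phi)$ with $\phi(y)=x$. Given $k$ as in Lemma \ref{germs}, let $l=TkT'\in B$. By \eqref{chart}, $l(b',b)$ is within $2C_p\eps_0$ of $t(b')k(\phi b',\phi b)t'(b)$. Hence $|l(b',b)|$ is within $(2C_p+2)\eps_0<1/4$ of $k(\phi b',\phi b)$. The situation is symmetric, so Lemma \ref{germs} applies with $\kappa_0=1/4$ and $\kappa_1=3/4$.
\end{proof}

We saw in the introduction that $p=2$ must be excluded. The theorem is sharp in two further respects.

\begin{example}[Equivalence cannot be replaced by isomorphism]\label{cover}
Let $\mathcal K$ be the groupoid of an irrational rotation of $\mathbb T$. For a two-sheeted cover $q\colon Z\to\mathbb T$, the groupoid
\[\mathcal K[Z]=\{(z',\gamma,z):q(z')=\ra(\gamma),\ q(z)=\so(\gamma)\}\]
is minimal and effective, with unit space $Z$. For the trivial cover its algebra is $M_2(F^p_\lambda(\mathcal K))$. For $Z=\mathbb T$ and $q(z)=z^2$, send a matrix $(k_{ij})_{i,j=0,1}$ to the function
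\[(z',\gamma,z)\mapsto\tfrac12\sum_{i,j}(z')^ik_{ij}(\gamma)z^{-j}.\]
This is an isomorphism from $M_2(C_c(\mathcal K))$ onto $C_c(\mathcal K[Z])$. In the regular representations it is conjugation by a direct sum of unitary $2\times2$ matrices, so it extends to the completions. The two algebras are therefore isomorphic, although the unit spaces are not homeomorphic.
\end{example}

\begin{example}[Minimality cannot be dropped]
In Example \ref{cover}, replace $\mathcal K$ by the space $\mathbb T$. Take a sequence of disjoint copies of $\mathbb T[Z]$, and adjoin one unit $\infty$ which compactifies the unit space. For both covers, all units are free and the algebra is isomorphic to the unitization of $c_0(\mathbb N,C(\mathbb T,M_2))$. An equivalence between the two groupoids would identify their reductions to some neighbourhoods of $\infty$. For the connected cover, every such neighbourhood has a connected component containing two points of one orbit. For the trivial cover, none does.
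\end{example}

\section{Basic maps}\label{s2}

We borrow the term from \cite{Co}. Given a groupoid isomorphism $\phi\colon\Hh|_V\to\G|_O$ and a continuous morphism $c\colon\Hh|_V\to\mathbb T$, the associated \emph{basic map} is the isometric isomorphism
\[\Psi_{\phi,c}\colon F^p_\lambda(\G|_O)\to F^p_\lambda(\Hh|_V),\qquad\Psi_{\phi,c}(k)=c\cdot(k\circ\phi).\]
In this section we show that $\Phi$ is conjugate to such a map. We keep the $\eps_0$-chart $(T,T',\phi)$ from the proof of Theorem \ref{main}, with its weights $t$ and $t'$, and we also write $\phi$ for the groupoid isomorphism.

\subsection{Improving the charts}

\begin{lemma}\label{everywhere}
For all $b_0\in V$ and $0<\eps\leq\eps_0$ there is an $\eps$-chart $(R,R',\phi|_{V'})$ with $b_0\in V'\subseteq V$.
\end{lemma}

\begin{proof}
Take an $\eps$-chart $(R,R',\phi_1)$, with weights $r$ and $r'$, such that $\phi_1\colon V_1\to O_1$ sends $y$ to $x$. Let $f\in C_c(O\cap O_1)$ be a contraction with $f(x)=1$. The element $TfR'\in B$ is continuous on $Y$. By \eqref{chart}, its modulus exceeds $3/4$ at $y$, and is less than $1/4$ at every $b\in V\cap V_1\cap[y]$ with $\phi_1b\neq\phi b$. So $\phi_1=\phi$ on an open neighbourhood $V_2$ of $y$.

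By minimality there is an open bisection $S\subseteq\Hh|_V$ with $\so(S)\subseteq V_2$ and $b_0\in\ra(S)$. Choose a contraction $l\in C_c(S)$ which equals $1$ on an open set whose range $V'$ contains $b_0$, and put $k=l\circ\phi^{-1}$. Then $(lRk^t,\,kR'l^t,\,\phi|_{V'})$ is an $\eps$-chart, with weights $r\circ\sigma_S^{-1}$ and $r'\circ\sigma_S^{-1}$.
\end{proof}

\begin{proposition}\label{exact}
The function $|t|$ extends continuously to $V$. Moreover, $gW_t\in\M$ and $W'_{t'}g\in\M'$ for all $g\in C_c(V)$.
\end{proposition}

\begin{proof}
Fix $b_0$ and $\eps$, and take a chart as in Lemma \ref{everywhere}, with weights $r$ and $r'$. Let $f\in C_c(\phi V')$ be a contraction equal to $1$ near $\phi b_0$. For $b\in[y]$ near $b_0$, \eqref{chart} gives $\|fR'\delta_b-r'(b)\delta_{\phi b}\|\leq C_p\eps$, and so
\[|(TfR')(b)-t(b)r'(b)|\leq C_p\eps.\]
Put $z=(TfR')(b_0)$, so that $|z|\leq1$. By continuity, $|tr'-z|\leq(C_p+1)\eps$ over a smaller neighbourhood $V''$ of $b_0$. Since $|rr'-1|\leq\eps$, we have $|t-zr|\leq(C_p+2)\eps$ there. Hence $|t|$ stays within $(C_p+3)\eps$ of $|z|$ near $b_0$, which proves the first assertion. Together with \eqref{chart}, we also obtain
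\begin{equation}\label{local}
\|1_{V''}(zR-W_t)1_{\phi V''}\|\leq(2C_p+2)\eps.
\end{equation}

Cover $\supp g$ by finitely many such sets $V_i''$, with data $z_i$ and $R_i$. Choose $\rho_i\in C_c(V_i'')$ with $\rho_i\geq0$, $\sum_i\rho_i\leq1$, and $\sum_i\rho_i=1$ on $\supp g$. Put $f_i=\rho_i^{1/p}\circ\phi^{-1}$ and $g_i=\rho_i^{1/p'}$. (If $p=1$, let $g_i\in C_c(V_i'')$ be any contraction equal to $1$ on $\supp\rho_i$.) By H\"older's inequality,
\[\Big\|\sum_ig_iE_if_i\Big\|\leq\max_i\|E_i\|\]
for any operators $E_i$. Since $gW_t=g\sum_ig_iW_tf_i$, estimate \eqref{local} shows that $gW_t$ is within $(2C_p+2)\eps\|g\|$ of $g\sum_iz_ig_iR_if_i\in\M$. As $\eps$ is arbitrary and $\M$ is closed, $gW_t\in\M$. The proof for $W'_{t'}g$ is the same, with $RfT'$ in place of $TfR'$.
\end{proof}

\subsection{The form of an isomorphism}

\begin{theorem}\label{basic}
Let $\G$ and $\Hh$ be minimal and effective, let $p\in[1,\infty]\setminus\{2\}$, and let $\Phi\colon F^p_\lambda(\G)\to F^p_\lambda(\Hh)$ be an algebra isomorphism. Then there are nonempty open sets $O$ and $V$, a basic map $\Psi\colon F^p_\lambda(\G|_O)\to F^p_\lambda(\Hh|_V)$, and $u,v\in F^p_\lambda(\Hh)$, such that $vu$ belongs to $C_c(Y)$ and equals $1$ on $V$, and
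\[\Phi(k)=u\,\Psi(k)\,v\qquad\text{for all }k\in C_c(\G|_O).\]
\end{theorem}

\begin{proof}
Again we may assume that $p<\infty$. For $g\in C_c(V)$, the diagonal operator $g^2tt'=(gW_t)(W'_{t'}g)$ lies in $B$. Thus $tt'$ extends to a continuous, nowhere vanishing function on $V$. Put $\omega=t/|t|$, $W=W_\omega$ and $W'=W'_{\bar\omega}$. Proposition \ref{exact}, applied to $g/|t|$ and to $g|t|/(tt')$, gives $gW\in\M$ and $W'g\in\M'$.

It follows that $WkW'\in B$ for every $k\in C_c(\G|_O)$. Its matrix entries are $\omega(b')\overline{\omega(b)}\,k(\phi b',\phi b)$. The arrows over $[y]$ are dense in $\Hh|_V$, so $c(b',b)=\omega(b')\overline{\omega(b)}$ extends to a continuous morphism $c\colon\Hh|_V\to\mathbb T$, and $WkW'=\Psi_{\phi,c}(k)$.

Choose $g\in C_c(V)$ equal to $1$ on a nonempty open set $V_*$, and put
\[u=UW'g\in B,\qquad v=gWU^{-1}\in B.\]
Then $vu=g^2$. Since $W'gW=g\circ\phi^{-1}$, every $k\in C_c(\G|_{\phi V_*})$ satisfies $u\Psi_{\phi,c}(k)v=UkU^{-1}=\Phi(k)$. It remains to replace $V$ by $V_*$ and $O$ by $\phi V_*$.
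\end{proof}

Recall that a groupoid is \emph{ample} if its unit space is zero-dimensional. In this case $K$-theory often makes the formula global.

\begin{corollary}\label{global}
In Theorem \ref{basic}, suppose that $\G$ and $\Hh$ are ample, with compact unit spaces, and that
\begin{itemize}
\item[$(*)$] whenever clopen sets $V_i\subseteq Y$ satisfy $\sum_{i=1}^n[1_{V_i}]=[1]$ in $K_0(B)$, there are compact open bisections $S_i$ with $\so(S_i)=V_i$ whose ranges partition $Y$.
\end{itemize}
Then $\G\cong\Hh$, and $\Phi=w\Psi'(\cdot)w^{-1}$ for an invertible $w\in B$ and a basic map $\Psi'\colon A\to B$.
\end{corollary}

\begin{proof}
We identify compact open bisections with their characteristic functions. Shrink $V$ to be clopen, and replace $u$ and $v$ by $u1_V$ and $1_Vv$, so that $vu=1_V$. By minimality there are compact open bisections $R_1,\dots,R_n$ of $\G$, with sources $O_i\subseteq O$, whose ranges partition $X$. Put $V_i=\phi^{-1}(O_i)$. Then $\Phi(1_{O_i})=u1_{V_i}v$, so $[1]=\sum_i[\Phi(1_{O_i})]=\sum_i[1_{V_i}]$. Take $S_i$ as in $(*)$, and put
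\[\Psi'(k)=\sum_{i,j}S_i\,\Psi(R_i^{-1}kR_j)\,S_j^{-1},\qquad w=\sum_i\Phi(R_i)\,u\,S_i^{-1}.\]
Then $\Psi'$ is basic, $w$ has inverse $\sum_iS_iv\Phi(R_i^{-1})$, and
\[w\Psi'(k)w^{-1}=\sum_{i,j}\Phi(R_iR_i^{-1}kR_jR_j^{-1})=\Phi(k).\qedhere\]
\end{proof}

\section{Consequences}\label{s3}

Throughout this section, ``isomorphic'' means isomorphic as abstract algebras.

\subsection{Stable isomorphism}

Let $\mathcal R=\mathbb N\times\mathbb N$ be the full equivalence relation on $\mathbb N$.

\begin{corollary}
For minimal, effective, ample groupoids $\G$ and $\Hh$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $F^p_\lambda(\G\times\mathcal R)$ and $F^p_\lambda(\Hh\times\mathcal R)$ are isomorphic;
\item they are isometrically isomorphic;
\item $\G$ and $\Hh$ are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} gives (1)$\Rightarrow$(3). By \cite{CRS}, (3) implies $\G\times\mathcal R\cong\Hh\times\mathcal R$, and hence (2).
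\end{proof}

\subsection{Cuntz and Cuntz--Krieger algebras}

Let $N$ be an irreducible $\{0,1\}$-matrix which is not a permutation matrix. The groupoid $\G_N$ of the corresponding one-sided shift is minimal and effective. Its non-free units are the countably many eventually periodic points, and they have isotropy $\mathbb Z$. Write $\Oo^p_N=F^p_\lambda(\G_N)$. The groupoid $\G_d$ of the full shift on $d\geq2$ symbols gives Phillips' algebra $\Oo_d^p$, and spatial tensor products $\otimes_p$ correspond to products of groupoids \cite{GL,CGT}.

\begin{corollary}
\begin{enumerate}[label=(\alph*)]
\item The algebra $\Oo^p_{d_1}\otimes_p\dots\otimes_p\Oo^p_{d_n}$ determines $n$. In particular, $\Oo_2^p\otimes_p\Oo_2^p$ is not isomorphic to $\Oo_2^p$.
\item If $\G$ is minimal and effective with uncountable unit space, then $F^p_\lambda(\G\times\G_2)$ is not isomorphic to $\Oo_2^p$.
\item If $\Oo^p_N$ and $\Oo^p_{N'}$ are isomorphic, then the two-sided shifts are flow equivalent, and $\det(1-N)=\det(1-N')$. In particular, $\Oo^p_2$ is not isomorphic to its Cuntz splice.
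\item Every automorphism of $\Oo^p_d$ is the composition of an inner automorphism and a basic one.
\end{enumerate}
\end{corollary}

\begin{proof}
Equivalence preserves the largest rank of an isotropy group, which gives (a). It also preserves countability of the set of non-free units, which gives (b). Equivalence of $\G_N$ and $\G_{N'}$ implies flow equivalence \cite{MM,CEOR}, and $\det(1-N)$ is a flow invariant. It equals $-1$ for the full $2$-shift and $1$ for its Cuntz splice, so (c) follows.

For (d) we check $(*)$. By \cite{Ph2}, $K_0(\Oo_d^p)\cong\mathbb Z/(d-1)\mathbb Z$ is generated by $[1]$, which is the class of every cylinder. So if the sets $V_i$ are split into $m$ cylinders in total, then $m\equiv1\pmod{d-1}$. In the application of $(*)$ we have $m\geq1$. The unit space can then be partitioned into $m$ cylinders, and any two cylinders are joined by a compact open bisection.
\end{proof}

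\subsection{Crossed products}

The reduced $L^p$ crossed product of an action $\Gamma\curvearrowright X$ is $F^p_\lambda(\Gamma\ltimes X)$; see \cite{Ph2,CGT}.

\begin{corollary}
Let $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ be minimal, topologically free actions of countable groups on compact metrizable spaces, with isomorphic reduced $L^p$ crossed products.
\begin{enumerate}[label=(\alph*)]
\item The transformation groupoids are equivalent. If the groups are finitely generated, they are quasi-isometric.
\item If $\Gamma=\Lambda=\mathbb Z$ and both spaces are Cantor sets, then the two homeomorphisms are flip conjugate.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Theorem \ref{main}. An equivalence is a locally compact space with commuting proper cocompact actions of $\Gamma$ and $\Lambda$, and this is Gromov's criterion for quasi-isometry \cite{Gr}.

(b) We check $(*)$ for the homeomorphism $h$ of $Y$. If $\sum_i[1_{V_i}]=[1]$, the Pimsner--Voiculescu sequence of \cite{Ph2} gives $\sum_i1_{V_i}-1=f-f\circ h$ for some $f\in C(Y,\mathbb Z)$. Take a Kakutani--Rokhlin partition which refines the $V_i$ and on whose base $f$ is constant. Summing along a tower shows that its height equals the number of pairs $(i,L)$, where $L$ is a level of that tower contained in $V_i$. Matching these pairs with the levels produces the bisections $S_i$. By Corollary \ref{global} the groupoids are isomorphic, and Boyle's theorem \cite[Theorem 2.4]{GPS} gives flip conjugacy.
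\end{proof}

For $p=2$, the crossed product in (b) remembers only the strong orbit equivalence class \cite{GPS}.

\subsection{The Gelfand--Kolmogorov theorem for groupoids}

Theorem \ref{basic} with $p=\infty$ covers the isomorphisms $C_c(\G)\to C_c(\Hh)$ which are bicontinuous for the $(I,\ra)$-norms. For the uncompleted algebras, a variant of the argument needs no continuity.

\begin{theorem}
Let $\G$ and $\Hh$ be minimal and effective. If there is an algebra isomorphism $\Phi\colon C_c(\G)\to C_c(\Hh)$, then $\G$ and $\Hh$ are equivalent.
\end{theorem}

\begin{proof}
For free $y$, the space $\mathbb C[y]$ is a simple $C_c(\Hh)$-module of countable dimension. We proceed in three steps.

\smallskip
\emph{1. Every $\xi\in\mathbb C[y]$ is a finite sum of vectors $\xi_a$, $a\in X$, with $\Phi(f)\xi_a=f(a)\xi_a$ for all $f\in C_c(X)$.}

Choose $e\in C_c(X)$ with $\Phi(e)\xi=\xi$. The ideal $I=\{f\in C_c(X):\Phi(f)\xi=0\}$ has countable codimension. Its zero set $Z\subseteq\{e=1\}$ is compact, and it is finite because $C(Z)$ is a quotient of $C_c(X)/I$. As for any ideal, $I$ contains the elements of $C_c(X)$ which vanish near $Z$.

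Let $f\geq0$ vanish on $Z$. The powers $f^s$, $0<s<1$, are linearly dependent modulo $I$. Factoring out the lowest power in a relation, we get $f^sh\in I$ for some $s$ and some continuous $h$ equal to $1$ on $Z$. Take $h'\in C_c(X)$ with $hh'=1$ near $Z$. Then $f=f^{1-s}h'\cdot f^sh+f(1-hh')\in I$. So $C_c(X)/I=C(Z)$, which proves the claim.

\smallskip
\emph{2. Choice of orbits.}

For open $O\subseteq X$ and $b\in Y$, let $n_O(b)$ and $n'_O(b)$ be the dimensions of the restrictions of $\Phi(C_c(O))$ to $\Hh_b$ and to $\Hh^b$. These functions are lower semicontinuous. At free points they are finite, by Step 1 for $\Phi$ and for $k\mapsto\Phi(k^t)^t$. Let $Y_0$ be an invariant comeagre set of free points which misses the boundaries of the closed sets $\{n_O\leq1\}$ and $\{n'_O\leq1\}$, for all $O$ in a countable basis. Define $X_0$ similarly from $\Phi^{-1}$, and cover $X\setminus X_0$ by increasing closed nowhere dense sets $D_n$.

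Suppose that no point of $X_0$ occurs in Step 1 for any $y\in Y_0$. Then the closed sets $\{n_{X\setminus D_n}=0\}$ cover $Y_0$, so one of them contains the support of a nonzero $g\in C_c(Y)$. Thus $f\Phi^{-1}(g)=0$ for all $f\in C_c(X\setminus D_n)$. This forces $\Phi^{-1}(g)=0$, a contradiction.

By Lemma \ref{prelim}(d) and simplicity, there are therefore $x\in X_0$, $y\in Y_0$ and a linear bijection $U\colon\mathbb C[x]\to\mathbb C[y]$ with $\Phi(k)=UkU^{-1}$. Put $m(a,b)=U(b,a)U^{-1}(a,b)$. Since $\sum_bm(x,b)=1$, we may move $y$ in its orbit so that $m(x,y)\neq0$.

\smallskip
\emph{3. A local isomorphism.}

For $b\in[y]$, the numbers $n_O(b)$ and $n'_O(b)$ count the points $a\in O\cap[x]$ with $U^{-1}(a,b)\neq0$ and with $U(b,a)\neq0$, respectively. Choose a basic open set $O_0\ni x$ with $n_{O_0}(y)=n'_{O_0}(y)=1$, and a contraction $f_1\in C_c(O_0)$ with $f_1(x)=1$. Then $\Phi(f_1)(y)=m(x,y)\neq0$. On some neighbourhood $V_0$ of $y$ we thus have $n_{O_0}\leq1$, $n'_{O_0}\leq1$ and $|\Phi(f_1)|\geq\kappa>0$.

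Hence for each $b\in V_0\cap[y]$, both counts come from one and the same point $\phi b\in O_0$, and $|m(\phi b,b)|\geq\kappa$. The formula
\[f(\phi b)=\Phi(ff_1)(b)/\Phi(f_1)(b)\qquad(f\in C_0(X))\]
shows that $\phi$ extends continuously to $V_0$. The same construction for $\Phi^{-1}$ gives a map which, by the uniqueness of these points and the density of the orbits, is inverse to $\phi$ near $x$. So $\phi$ restricts to a homeomorphism $V\to O\subseteq O_0$ between neighbourhoods of $y$ and $x$, with $\phi(V\cap[y])=O\cap[x]$.

For $k\in C_c(\G|_O)$ and $b,b'\in V\cap[y]$ we have
\[\Phi(k)(b',b)=U(b',\phi b')\,k(\phi b',\phi b)\,U^{-1}(\phi b,b).\]
This vanishes if $k(\phi b',\phi b)=0$. If $k(\phi b',\phi b)=1$, then $|\Phi(k)(b',b)\,\Phi(k^t)(b,b')|\geq\kappa^2$. So for $k\neq0$ the condition of Lemma \ref{germs} holds with $l=\Phi(k)$, $\kappa_0=0$ and $\kappa_1=\kappa^2/\|\Phi(k^t)\|_\infty$. By symmetry it also holds for $\phi^{-1}$, and therefore $\Hh|_V\cong\G|_O$.
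\end{proof}

\end{document}
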